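\documentclass[aps,amsmath,amssymb,nofootinbib,10pt]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gh}{\mathfrak g}

\begin{document}

\title{Magnetocaloric Effect of the Anisotropic Ising Model: Proof of a Universal Scaling Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak-field magnetocaloric effect of the square-lattice Ising model for all couplings $J_x,J_y>0$. We prove that the magnetic entropy change, divided by $h^{8/15}$, converges uniformly over all temperatures to a single curve. The anisotropy enters only through the critical temperature and two explicit constants. We also prove that the specific heat in a field diverges logarithmically, and we find its exact amplitude. These results give the height, displacement and width of the entropy peak, and a logarithmic correction to the adiabatic temperature change. Among models with the same critical temperature, the isotropic one has the highest entropy peak but the lowest relative cooling power. No scaling hypothesis and no simulation is used.
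\end{abstract}

\maketitle

\section{Introduction}

A magnetic field orders the spins of a ferromagnet and so lowers its entropy. If the field is applied adiabatically, the material warms. This is the magnetocaloric effect (MCE). It is strongest near the Curie point, and it is used both for refrigeration and for identifying phase transitions. Its size depends on the joint response to temperature and field, which exact solutions rarely provide.

The Ising model is the standard example. We consider spins $\sigma_v=\pm1$ on $\mathbb Z^2$ with the Hamiltonian
\begin{equation}
\mathcal H=-J_x\sum_{\av{v,w}_x}\sigma_v\sigma_w-J_y\sum_{\av{v,w}_y}\sigma_v\sigma_w-h\sum_v\sigma_v ,\qquad J_x,J_y>0 .
\end{equation}
We set $k_B=1$ and write
\begin{equation}
K_{x,y}=J_{x,y}/T,\qquad H=h/T,\qquad S_{x,y}=\sinh 2K_{x,y},\qquad \tau=-\ln (S_xS_y).
\end{equation}
Onsager solved the model at $h=0$ and showed that the critical temperature $T_c$ is given by $\tau=0$~\cite{Onsager}. No solution is known for $h>0$.

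Iqbal and Sarkar~\cite{IS} simulated this model for five values of $J_y/J_x$. They computed the entropy change $\Delta S_M$ in four fields, and observed that its peak grows with the field and moves with the coupling ratio. They gave no law for either dependence.

Scaling theory suggests what the law should be. From Widom's hypothesis~\cite{Widom}, Franco \emph{et al.} derived a universal curve for $\Delta S_M$~\cite{Franco08} and discussed whether its peak lies at $T_c$~\cite{Franco09}. The Ising scaling function has been computed numerically from field theory in~\cite{FZ} and on the lattice in~\cite{MDBB}. A logarithmic specific heat on the critical isotherm was obtained from a fermionic approximation in~\cite{Plechko}. These works rest on a scaling assumption, on numerics or on an approximation.

Proofs in a field are more recent. For the isotropic model at $T_c$, the law $M\asymp h^{1/15}$ was proved in~\cite{CGN}, the existence of its amplitude in~\cite{CJN1}, and the mass gap $h^{8/15}$ in~\cite{CJN2,KR}. Scaling relations for planar random-cluster models were proved in~\cite{DCM}. A joint scaling limit of the pressure in temperature and field is obtained for weakly coupled Ising planes in~\cite{Planes}, so we claim no priority for the scaling of the free energy itself.

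The entropy requires more than this. In the critical window, the $h$-dependent part of the free energy is a difference of two terms whose second temperature derivatives both diverge as $h\to0$. Convexity therefore does not allow its scaling limit to be differentiated. One has to show that the two divergences cancel up to a bounded remainder.

Our main results are this cancellation and the universal curve for $\Delta S_M$ that follows from it, for every $J_y/J_x$ (Theorem~\ref{main}). The exponents are those that scaling theory predicts. To our knowledge, neither the entropy law nor the specific-heat law has been proved before, even for $J_x=J_y$ and $T=T_c$.

The paper is arranged as follows. Section~\ref{S2} collects the methods and the published results that we use. Section~\ref{S3} describes the zero-field transition and the scaling variables, and Section~\ref{S4} states the results. Section~\ref{S5} estimates the effect of a field on bond correlations. Section~\ref{S6} treats the specific heat and the free energy. Section~\ref{S7} completes the proofs for the MCE, and Section~\ref{S8} concludes.

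\section{The random-cluster and transfer-matrix methods}\label{S2}

For a bond $e=vw$ we write $\sigma_e=\sigma_v\sigma_w$ and denote its coupling by $K_e$. For a set of sites we write $m_A=\sum_{v\in A}\sigma_v$. Distances are in the maximum norm, and a bond is located at its left or lower end. The box of radius $r$ around $e$ is $B_r(e)$, and $d=d(e,f)$ is one plus the distance between $e$ and $f$. We omit integer parts.

The average in $Q$ with boundary spins $\zeta$ is $\av{\cdot}^\zeta_{Q,H}$. Without $Q$ and $\zeta$ we mean the infinite-volume plus state, and without $H$ we mean zero field. We put
\begin{equation}
\Gamma_H(e,f)=\av{\sigma_e\sigma_f}_H-\av{\sigma_e}_H\av{\sigma_f}_H\ge0 .
\end{equation}

Fix $X\ge1$ and a small neighborhood of $T_c$. We call a length $r\ge1$ \emph{admissible} if
\begin{equation}
|\tau|\,r\le X,\qquad H\,r^{15/8}\le X .
\end{equation}
Constants $c,C>0$, including those implied by $\asymp$, depend only on $J_x,J_y,X$ unless we say otherwise. Since $X$ is arbitrary, fixed multiples of admissible lengths may also be treated as admissible. The estimates below are immediate for bounded lengths, so we assume lengths to be large when convenient.

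\subsection{Random-cluster estimates}

\begin{enumerate}
\item \emph{General facts.} We use the Griffiths, FKG and GHS inequalities, the Lee--Yang theorem, and the Edwards--Sokal coupling to the random-cluster measure $\phi$~\cite{FV,Grimmett,GHS}. A nonnegative field is represented by bonds to a ghost site $\gh$. We also use three further facts.
\begin{itemize}
\item One has $\av{\sigma_e}^\zeta_Q\le\av{\sigma_e}^+_Q$ for every $\zeta$~\cite{Ginibre}.
\item In zero field, a correlation of $2n$ spins is at most the sum over pairings of products of two-point functions~\cite{Newman}.
\item For $h>0$ the free energy is analytic, and its derivatives are sums of truncated correlations~\cite{LP}.
\end{itemize}

\item \emph{Crossing estimate.} Let $H=0$ and let $r$ be admissible. In a rectangle of size $r$ and fixed aspect ratio, open and dual-open crossings have probability at least $c$, for every boundary condition.

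This is Theorem~1.3 of~\cite{Park}, which concerns Z-invariant weights on isoradial lattices with nome $|q|\le C/r$. Our lattice is isoradial at $T_c$. Changing $q$ multiplies each $\sinh2K_e$ by $1\pm4q+O(q^2)$, so our couplings lie between two such families. Monotonicity then gives the statement.

\item \emph{Spin estimate.} For admissible $r$,
\begin{equation}\label{arm}
\av{\sigma_0}^+_{B_r}\le Cr^{-1/8},\qquad \av{\sigma_v\sigma_w}^{\rm free}_Q\ge c\,r^{-1/4}.
\end{equation}
Here $Q$ is a rectangle with sides of order $r$, and $v,w$ are at distance of order $r$ from each other and from its boundary.

Indeed, by the usual gluing of crossings~\cite{DHN}, both this two-point function and the full-plane one are comparable to $(\av{\sigma_0}^+_{B_r})^2$. Theorem~1.1 of~\cite{CIM} states that, for Z-invariant weights with $qr$ fixed, $r^{1/4}$ times the full-plane function has a positive finite limit. Monotonicity in the couplings gives Eq.~\eqref{arm}.
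\end{enumerate}

\subsection{Transfer-matrix formulas}

\begin{enumerate}
\item \emph{Bond correlations at zero field.} For $e\ne f$,
\begin{equation}\label{free}
\Gamma_0(e,f)\le \frac{C}{d^{2}(1+|\tau|d)^{2}},\qquad
\bigl|\Gamma_0(e,f)-\Gamma_0(e,f)|_{T_c}\bigr|\le \frac{C(|\tau|d)^{1/2}}{d^{2}} .
\end{equation}
These bounds follow from the Pfaffian solution~\cite{MW} (see also~\cite{Hecht}), as we now recall.

The covariance $\Gamma_0$ is a finite sum of products of two propagators between $e$ and $f$, with coefficients smooth in $T$. Each propagator is a Fourier coefficient of an entry $a_\tau(\theta)$ of the inverse of a $4\times4$ matrix. The determinant of this matrix is proportional to
\[
\cosh2K_x\cosh2K_y-S_x\cos\theta_1-S_y\cos\theta_2\asymp\tau^2+|\theta|^2 .
\]
At $\tau=0$, $\theta=0$ the matrix is antisymmetric and singular, so its rank is at most two and its adjugate vanishes. Hence
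\[
|\partial^\alpha a_\tau|\le C(|\theta|+|\tau|)^{-1-|\alpha|},\qquad |\partial^\alpha(a_\tau-a_0)|\le C|\tau|^{1/2}|\theta|^{-3/2-|\alpha|}.
\]
Split the Fourier integral smoothly into dyadic shells and integrate by parts twice. This bounds a propagator by $Cd^{-1}(1+|\tau|d)^{-1}$, and its change from $T_c$ by $C(|\tau|/d)^{1/2}$. Equation~\eqref{free} follows.

\item \emph{Spectrum.} Let $V$ be the symmetric row transfer matrix on a cylinder of circumference $N$, normalized to have largest eigenvalue one. For $-N<j\le N$ put $\theta_j=\pi j/N$, and define $\gamma_j$ by
\begin{equation}\label{disp}
\sinh^2\frac{\gamma_j}2=\sinh^2\frac{\gamma_0}2+\frac{S_x}{S_y}\sin^2\frac{\theta_j}2,\qquad \gamma_0=2(K_x-K_y^*).
\end{equation}
Here $\sinh2K_y^*=1/S_y$, and $\gamma_j>0$ for $j\neq0$.

An orthonormal eigenbasis is labeled by sets $\mathbf j$ of odd integers and sets $\mathbf k$ of even integers, each of even size~\cite{Kaufman,IL}. The eigenvalues are $\exp(-\sum_{\mathbf j}\gamma_j)$ and $\exp(-E_0-\sum_{\mathbf k}\gamma_k)$, where $E_0=-\frac12\sum_k(-1)^k\gamma_k$.

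\item \emph{Spin matrix elements.} The spin at position $l$ only connects states of different types. For $|\mathbf j|=n$ and $|\mathbf k|=n'$, the formula of Bugrij and Lisovyy~\cite{BL}, as proved in~\cite{IL}, is
\begin{equation}\label{ff}
\av{\mathbf j|\sigma_l|\mathbf k}=\varpi\,\xi\Bigl(\frac{S_x}{S_y}\Bigr)^{\frac{(n-n')^2}4}
\prod_{j\in\mathbf j}\frac{e^{\nu_j/2-i(l-\frac12)\theta_j}}{\sqrt{N\sinh\gamma_j}}
\prod_{k\in\mathbf k}\frac{e^{-\nu_k/2+i(l-\frac12)\theta_k}}{\sqrt{N|\sinh\gamma_k|}}\;
\frac{\prod_{j<j'}\rho_{jj'}\prod_{k<k'}\rho_{kk'}}{\prod_{j,k}\rho_{jk}} .
\end{equation}
The phase $\varpi$ depends only on $n,n'$, and
\begin{gather*}
\rho_{jk}=\frac{\sin\frac12(\theta_j-\theta_k)}{\sinh\frac12(\gamma_j+\gamma_k)},\qquad f_{jk}=\ln\bigl|\sinh\tfrac12(\gamma_j+\gamma_k)\bigr|,\\
\nu_j=-\sum_k(-1)^kf_{jk},\qquad \xi^8=|1-e^{2\tau}|\exp\Bigl(-\sum_{j,k}(-1)^{j+k}f_{jk}\Bigr).
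\end{gather*}
The sums in $E_0$, $\nu_j$ and $\xi$ run over all $2N$ labels.

Reference~\cite{IL} treats $T<T_c$. The formula extends to $T>T_c$, where $\gamma_0<0$, by analytic continuation at fixed $N$. The eigenvectors continue analytically, because the modes with $\theta\ne0$ keep a positive energy and the mode $\theta=0$ does not depend on $T$. The right side is also analytic. The factor $\sinh\gamma_0$ cancels in $e^{-\nu_0}/\sinh\gamma_0$, and in $\xi^8$ it cancels the simple zero of $1-e^{2\tau}$.
\end{enumerate}

\section{Order parameter, phase transition and scaling variables}\label{S3}

Below $T_c$ the spin-flip symmetry is broken. The order parameter is $M_0=(1-e^{2\tau})^{1/8}$ for $T<T_c$, and it is zero otherwise~\cite{Yang}. Put $t=\min(1,|T-T_c|)$. The order parameter and the susceptibility $\chi=\partial M/\partial h$ at $h=0^+$ satisfy~\cite{Yang,WMTB}
\begin{equation}\label{classical}
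|M_0'(T)|\le Ct^{-7/8},\qquad \chi(T)\le Ct^{-7/4}.
\end{equation}

The anisotropy enters through the following constants, all evaluated at $T_c$:
\begin{equation}\label{consts}
a_x=\tanh2K_y,\quad a_y=\tanh 2K_x,\quad s=2a_xa_y,\quad \kappa=2K_x\coth2K_x+2K_y\coth2K_y .
\end{equation}
They satisfy $a_x^2+a_y^2=1$, $S_x=a_y/a_x$ and $d\tau/dT=\kappa/T_c$. For small $\tau$ and $\theta$, Eq.~\eqref{disp} gives
\begin{equation}\label{smallgamma}
\gamma_0\simeq-a_y\tau,\qquad \gamma(\theta)\simeq a_y\sqrt{\tau^2+\theta^2/a_x^2}.
\end{equation}
Thus the lattice looks isotropic when it is drawn with spacings $a_x$ and $a_y$.

Onsager's free energy is $-(T/4\pi)\int_{-\pi}^{\pi}\gamma\,d\theta$ plus an analytic term. It gives the zero-field specific heat
\begin{equation}\label{ons}
\mathcal C(T,0)=\frac{\kappa^2s}{4\pi}\ln\frac1{|\tau|}+O(1).
\end{equation}
Outside any neighborhood of $T_c$, the ratio $\mathcal C(T,0)/T$ is bounded.

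Our scaling variables are
\begin{equation}\label{vars}
\lambda=\Bigl(\frac{h}{sT_c}\Bigr)^{8/15},\qquad x=\frac{\kappa\,(T-T_c)}{T_c\,\lambda}.
\end{equation}
For fixed $x$ and $h\to0$, we have $\tau=x\lambda(1+o(1))$ and $H=s\lambda^{15/8}(1+o(1))$.

\section{Results and analysis}\label{S4}

Let $M$, $S$ and $\mathcal C$ be the magnetization, entropy and specific heat per site in the thermodynamic limit. The free energy gained in the field, the entropy change and the adiabatic temperature change are defined by
\begin{gather}
W(T,h)=\int_0^hM(T,h')\,dh',\qquad \Delta S_M=S(T,h)-S(T,0)=\partial_TW,\\
S(T+\Delta T_{\rm ad},h)=S(T,0).
\end{gather}
The Griffiths inequalities give $-\Delta S_M\ge0$. The relative cooling power (RCP) is the maximum of $-\Delta S_M$ over $T$, multiplied by the length of the set of temperatures at which $-\Delta S_M$ is at least half of that maximum.

\begin{theorem}\label{main}
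There is a continuously differentiable function $\Phi$ on $\mathbb R$, independent of the couplings, with the following properties. Put $G=-\Phi'$, fix any $J_x,J_y>0$, and let $h\downarrow0$.
\begin{enumerate}
\item[(a)] The entropy change converges uniformly over all temperatures:
\begin{equation}\label{law}
\sup_{T>0}\left|\frac{-\Delta S_M(T,h)}{\kappa\,s^{7/15}(h/T_c)^{8/15}}-G(x)\right|\longrightarrow0 .
\end{equation}
\item[(b)] Uniformly for bounded $x$,
\begin{equation}\label{heat}
\mathcal C(T,h)=\frac{2\kappa^2s}{15\pi}\ln\frac1h+O(1).
\end{equation}
\item[(c)] Uniformly for bounded $x$,
\begin{equation}\label{eos}
W=sT_c\lambda^2[\Phi(x)+o(1)],\qquad M=\lambda^{1/8}\bigl[\tfrac{16}{15}\Phi(x)+\tfrac8{15}xG(x)+o(1)\bigr].
\end{equation}
\item[(d)] The function $G$ is nonnegative, is real analytic for $x\ne0$, and has $G(0)>0$. Moreover,
\begin{equation}\label{shape}
G(x)=\begin{cases}G(0)+\dfrac{x}{4\pi}\ln\dfrac1{|x|}+O(|x|),&x\to0,\\[2mm]
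\frac14(2|x|)^{-7/8}+O(|x|^{-11/4}),&x\to-\infty,\\[1mm]
O(x^{-11/4}),&x\to+\infty.\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

Let $G_*=\max G$, and let $w_*$ be the length of the set $\{G\ge G_*/2\}$. Both numbers are universal.

\begin{corollary}\label{cor}
As $h\downarrow0$, the following hold.
\begin{enumerate}
\item[(a)] The peak height and the cooling power satisfy
\begin{equation}
\max_T(-\Delta S_M)\sim G_*\,\kappa s^{7/15}(h/T_c)^{8/15},\qquad {\rm RCP}\sim G_*w_*\,(sT_c)^{-1/15}h^{16/15}.
\end{equation}
\item[(b)] The peak is not at $T_c$. Every maximizing temperature satisfies $|T_{\rm peak}-T_c|\asymp h^{8/15}$.
\item[(c)] Uniformly for bounded $x$,
\begin{equation}
\Delta T_{\rm ad}=\frac{15\pi\,T_c}{2\kappa s^{8/15}}\;\frac{(h/T_c)^{8/15}}{\ln(1/h)}\,[G(x)+o(1)].
\end{equation}
\item[(d)] Among couplings with a given $T_c$, the amplitude of the entropy peak is largest exactly at $J_x=J_y$. The amplitudes of the RCP and of $\Delta T_{\rm ad}$ are smallest exactly there.
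\end{enumerate}
\end{corollary}

Table~\ref{tab} evaluates these formulas for the ratios studied in~\cite{IS}. The constant $G_*$ cancels in the last column, which therefore has no free parameter.

The table also corrects the critical temperatures of~\cite{IS}, using only Onsager's condition $\tau=0$. The reported values lie within $0.01$ of $2.269\,J_y/J_x$, which is the critical temperature of an isotropic model with both couplings equal to $J_y$.

\begin{table}[ht]
\caption{Constants for $J_x=1$. The last column is the weak-field limit of the peak of $-\Delta S_M$ divided by the isotropic peak in the same field.}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$J_y/J_x$ & $T_c$ in Ref.~\cite{IS} & exact $T_c$ & $s$ & $\kappa$ & peak ratio\\\hline
0.50&1.126&1.641&0.913&2.573&1.176\\
0.75&1.700&1.973&0.984&2.507&1.075\\
1.00&2.269&2.269&1&2.493&1\\
1.25&2.835&2.543&0.990&2.501&0.940\\
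1.50&3.404&2.801&0.969&2.521&0.890\\\hline
\end{tabular}
\end{table}

\section{Effects of the external field on bond correlations}\label{S5}

We show that a field barely changes $\Gamma$ at distances below $H^{-8/15}$, and that it suppresses $\Gamma$ at larger distances.

\subsection{Boundary conditions and block magnetization}

Let $U,U'$ be disjoint, nonadjacent sets of sites. Let $Z(\zeta,\zeta')$ be the partition function of the other spins when those in $U,U'$ equal $\zeta,\zeta'$. The mixed second derivatives of $\ln Z$ in the boundary fields are covariances, so they are nonnegative by FKG. Therefore, in any field,
\begin{equation}\label{cross}
1\le\frac{Z(\zeta,\zeta')Z(-,-)}{Z(\zeta,-)Z(-,\zeta')}\le\varrho:=\frac{Z(+,+)Z(-,-)}{Z(+,-)Z(-,+)} .
\end{equation}

\begin{lemma}\label{mix}
Let $H=0$, let $r$ be admissible, and let $L\ge1$. Let $\Lambda$ be a rectangle with sides at most $Lr$, and let $\Lambda^+$ be its $r$-neighborhood. The laws of the spins in $\Lambda$ under any two boundary conditions on $\Lambda^+$ have density ratio at most $e^{CL}$.

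For admissible $r'\ge r$, the laws of the spins in $B_r$ under any two boundary conditions on $B_{r'}$ differ by at most $C(r/r')^c$ in total variation.
\end{lemma}

\begin{proof}
Take $U=\Lambda$, and let $U'$ be the outer boundary of $\Lambda^+$. The density ratio is at most $\varrho^2$ by Eq.~\eqref{cross}. Now $Z(+,-)/Z(+,+)=\varrho^{-1/2}$ is the probability that no open path crosses the collar, with its two boundaries wired together. Gluing $O(L)$ dual crossings shows that this probability is at least $e^{-CL}$.

The first statement allows a coupling that succeeds with probability at least $c$ each time the radius is divided by three. Iterating gives the second statement.
\end{proof}

\begin{lemma}\label{block}
Let $Q$ be a rectangle whose sides are at most an admissible length $r$. For every $A\subset Q$, every $\zeta$ and $|u|\le Xr^{-15/8}$,
\begin{equation}\label{mom}
\av{m_A^2}^+_Q\le Cr^{15/4},\qquad e^{-C}\le\av{e^{um_A}}^\zeta_Q\le e^C .
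\end{equation}
In particular, $\av{\cdot}^\zeta_{Q,H}$ and $\av{\cdot}^\zeta_{Q}$ differ by at most $CHr^{15/8}$ in total variation.
\end{lemma}

\begin{proof}
Let $d_v$ be the distance from $v$ to the complement of $Q$. Placing disjoint plus boxes around $v$ and $w$ and using Eq.~\eqref{arm}, we get
\[
\av{\sigma_v\sigma_w}^+_Q\le C\bigl[d_v^{-1/4}+d_w^{-1/4}+(1+|v-w|)^{-1/4}\bigr].
\]
Summation gives the first bound.

For $u\ge0$, FKG and GHS give $\ln\av{e^{um_A}}^\zeta_Q\le u\av{m_A}^+_Q+\frac12u^2\av{m_A^2}^+_Q\le C$. Negative $u$ follows by symmetry, and the lower bound follows from $\av{e^{um_A}}\av{e^{-um_A}}\ge1$.

Finally, the density between the two measures is proportional to $e^{\epsilon Y}$, where $\epsilon=Hr^{15/8}\le X$ and $Y=r^{-15/8}m_Q$. Since $|e^{\epsilon Y}-1|\le\epsilon e^{(X+1)|Y|}$, the last claim follows from Eq.~\eqref{mom} with a larger $X$.
\end{proof}

Suppose that $A$ is a disjoint union of $n$ such rectangles, and that $F\ge0$ does not depend on the spins in $A$. Conditioning on the complement of one rectangle at a time gives, in any zero-field Gibbs measure,
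\begin{equation}\label{remove}
e^{-Cn}\av F\le\av{Fe^{Hm_A}}\le e^{Cn}\av F .
\end{equation}

\subsection{The energy of one bond}

Define
\[
g^H_{e,r}(\zeta)=\av{\sigma_e}^\zeta_{B_r(e),H}-\av{\sigma_e},
\]
and let $\|\cdot\|$ denote the maximum over $\zeta$. For the critical isotropic model with plus or free boundary, the decay $1/r$ below is due to Hongler and Smirnov~\cite{HS}. Its role in thermal scaling is developed in~\cite{DCM}. We need it for all boundary spins, off criticality, and in a field.

\begin{lemma}\label{one}
For admissible $r$,
\begin{equation}
\|g^0_{e,r}\|\le C/r,\qquad \|g^H_{e,r}-g^0_{e,r}\|\le CHr^{7/8}.
\end{equation}
In particular, $\|g^H_{e,r}\|\le C/r$.
\end{lemma}

\begin{proof}
\emph{Plus boundary.} Cover the frame $B_{2r}(e)\setminus B_r(e)$ by four overlapping rectangles. Let $A_i$ be the event that the $i$th is crossed the long way by an open path, and let $A=\bigcap_iA_i$. In the infinite-volume wired measure, $\phi(A)\ge c$. Let $\omega_e$ indicate that $e$ is open.

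On $A$ the frame contains an open circuit. Condition on the outermost one and on its exterior. The measure inside is then wired, and $A$ is an increasing event for it. By FKG, $\phi(\omega_e|A)\ge\phi^{\rm wired}_{B_{2r}}(\omega_e)$. The Edwards--Sokal coupling turns this into
\[
g^0_{e,2r}(+)\le C\Cov(\omega_e,1_A).
\]
The function $\sum_i1_{A_i}-1_A=\min(3,\sum_i1_{A_i})$ is increasing. Hence FKG also gives
\[
\Cov(\omega_e,1_A)\le\sum_i\Cov(\omega_e,1_{A_i}).
\]

Given the spins, the bonds are independent. So $\Cov(\omega_e,1_{A_i})$ is a bounded multiple of $\Cov(\sigma_e,F_i)$, where $F_i=\mathbb P(A_i|\sigma)\in[0,1]$. The function $F_i$ depends only on spins beyond a lattice line $\ell$ at distance about $r$ from $e$. Let $e'$ be the mirror image of $e$ in $\ell$. The Markov property and reflection symmetry, applied in symmetric finite boxes and then in the limit, give
\[
\Cov(\sigma_e,F_i)^2\le\Var\bigl(\mathbb E[\sigma_e|\sigma_\ell]\bigr)=\Gamma_0(e,e')\le Cr^{-2}.
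\]
The last step is Eq.~\eqref{free}. Thus $g^0_{e,r}(+)\le C/r$.

\emph{Any boundary.} We have $g^0_{e,r}\le g^0_{e,r}(+)\le C/r$, and $\av{g^0_{e,r}}=0$. Therefore $\av{|g^0_{e,r}|}\le 2C/r$. By the Markov property and Lemma~\ref{mix},
\[
|g^0_{e,3r}(\zeta)|=\bigl|\av{g^0_{e,r}}^\zeta_{B_{3r}}\bigr|\le C\av{|g^0_{e,r}|}\le C/r .
\]

\emph{With a field.} The Markov property gives $g^H_{e,2r}(\zeta)=\av{g^H_{e,r}}^\zeta_{B_{2r},H}$. By Lemma~\ref{block} and the bound just proved,
\[
\|g^H_{e,2r}-g^0_{e,2r}\|\le\|g^H_{e,r}-g^0_{e,r}\|+\frac Cr\,Hr^{15/8}.
\]
At bounded $r$ the difference is $O(H)$. Summing over dyadic scales proves the claim.
\end{proof}

\subsection{Two bonds at short distance}

\begin{lemma}\label{short}
If $R$ is admissible and $d\le R$, then $|\Gamma_H(e,f)-\Gamma_0(e,f)|\le Cd^{-2}(d/R)^c$.
\end{lemma}

\begin{proof}
Take $r=d/4$. Given the spins outside $B_r(e)\cup B_r(f)$, the two boxes are independent. Hence
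\begin{equation}\label{cond}
\Gamma_H(e,f)=\Cov_H(g^H_{e,r},g^H_{f,r}).
\end{equation}
By Lemma~\ref{one}, replacing $g^H$ by $g^0$ changes this by at most $Cd^{-2}Hd^{15/8}\le Cd^{-2}(d/R)^{15/8}$. For bounded $d$ we simply use $\sigma_e,\sigma_f$ in place of these functions.

Both functions are now bounded by $C/d$ and depend on the spins in $B_{2d}(e)$. It remains to compare the laws of these spins with and without the field. Condition on the outside of $B_{r'}(e)$, where $r'=2\sqrt{dR}$. Removing the field inside costs $C(d/R)^{15/16}$ in total variation, by Lemma~\ref{block}. Changing the boundary spins then costs $C(d/R)^{c}$, by Lemma~\ref{mix}.
\end{proof}

\subsection{Two bonds at long distance}

The next estimate is a mass gap for the energy throughout the critical window. The use of random currents, with a fixed gain in each block, follows the spirit of Klausen and Raoufi's proof for spins at $T_c$~\cite{KR}. Here the gain comes from switching the field on in stages.

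\begin{lemma}\label{long}
If $R$ is admissible, $HR^{15/8}\ge1/X$ and $d\ge R$, then $\Gamma_H(e,f)\le CR^{-2}e^{-cd/R}$.
\end{lemma}

\begin{proof}
For $d\le 60R$ this follows from Eq.~\eqref{cond} and Lemma~\ref{one}. Let $d>60R$. We work in a large box with free boundary and obtain bounds that are uniform in its size.

\emph{Step 1: reduction to two spins.} Put $U=B_{R+1}(e)$ and $U'=B_{R+1}(f)$. By Eq.~\eqref{cross}, the joint law of the spins in $U$ and $U'$ has a density between $1/\varrho$ and $\varrho$ with respect to a product measure. Equation~\eqref{cond} with $r=R$ then gives
\[
\Gamma_H(e,f)\le CR^{-2}(\varrho-1).
\]

Contract $U$ and $U'$ to single sites $b$ and $b'$ that carry no field, and call the resulting graph $\mathbb G$. If $P_{\pm\pm}$ is the law of $(\sigma_b,\sigma_{b'})$, then
\[
\varrho-1=\frac{\av{\sigma_b;\sigma_{b'}}_{\mathbb G}}{4P_{+-}P_{-+}},
\]
where the semicolon denotes a covariance.

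Given the spins outside $B_{3R}(e)$, each value of $\sigma_b$ has probability at least $c$. In zero field this follows from monotonicity and the bound on $Z(+,-)/Z(+,+)$ in Lemma~\ref{mix}. The field in the annulus changes each weight by a bounded factor, by Eq.~\eqref{remove}. The same holds for $b'$, so $P_{+-},P_{-+}\ge c$. It therefore suffices to show that $\av{\sigma_b;\sigma_{b'}}_{\mathbb G}\le Ce^{-cd/R}$.

\emph{Step 2: random currents.} For a configuration of fields $\mathbf H\ge0$, let $Z_{\mathbb G}(\mathbf H)$ be the partition function averaged over the spins. The switching lemma~\cite{GHS,Aizenman} writes $Z_{\mathbb G}^2\av{\sigma_b;\sigma_{b'}}$ as a sum over pairs of currents. Their sources are $\{b,b'\}$ and $\emptyset$, and $b$ is not connected to $\gh$ in their sum.

Fix the cluster $D$ of $b$. It contains $b'$, and no ghost bond at $D$ carries current. Hence
\[
\av{\sigma_b;\sigma_{b'}}_{\mathbb G}=\sum_Dw(D)\Bigl(\frac{Z_{\mathbb G\setminus D}(\mathbf H)}{Z_{\mathbb G}(\mathbf H)}\Bigr)^2 ,
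\]
where $w(D)\ge0$ does not depend on $\mathbf H$. At $\mathbf H=0$ the sum is at most one. Therefore
\begin{equation}\label{psi}
\av{\sigma_b;\sigma_{b'}}_{\mathbb G}\le\max_De^{-2\Psi_D(\mathbf H)},\qquad
\Psi_D(\mathbf H)=\ln\frac{Z_{\mathbb G}(\mathbf H)}{Z_{\mathbb G}(0)}-\ln\frac{Z_{\mathbb G\setminus D}(\mathbf H)}{Z_{\mathbb G\setminus D}(0)} .
\end{equation}
With the convention $\av{\sigma_v}_{\mathbb G\setminus D}=0$ for $v\in D$, the Griffiths inequalities give
\begin{equation}\label{dpsi}
\partial\Psi_D/\partial H_v=\av{\sigma_v}_{\mathbb G}-\av{\sigma_v}_{\mathbb G\setminus D}\ge0 .
\end{equation}
So it is enough to find fields $0\le H_v\le H$ for which $\Psi_D\ge cd/R$.

\emph{Step 3: choice of blocks.} The set $D$ contains a lattice path from $U$ to $U'$. Choose sites $z_i$ on it at distances $20Ri$ from $e$, for $1\le i\le d/(20R)-2$.

Follow the path from $z_i$ until it first reaches distance $R$ from $z_i$. Take $z_i$ as the origin, and suppose that the path exits on the right; the other three cases are treated in the same way. Then $D$ crosses $[0,R]\times[-R,R]$ from left to right. Put
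\[
Q=[0,R]\times[-4R,4R],\qquad Q'=[R/4,3R/4]\times[-3R,3R],
\]
and let $Y,Y'$ be the boxes of radius $R/8$ around $(R/2,\pm2R)$. Every lattice path in $Q$ from $Y$ to $Y'$ meets $D$. The rectangles $Q$ for different $i$ are disjoint and avoid $U$ and $U'$.

\emph{Step 4: the gain in one block.} Start from zero field and treat the blocks in turn. In each block, first switch on the field $H$ in $Y'$, which does not decrease $\Psi_D$. Then switch on a field $u$ in $Y$, and let $\psi(u)$ be the resulting value of $\Psi_D$.

Let $\phi$ be the random-cluster measure on $\mathbb G$ at $u=0$. Its restriction to the bonds that do not touch $D$ dominates the measure on $\mathbb G\setminus D$. By Eq.~\eqref{dpsi},
\[
\psi'(0)\ge\sum_{v\in Y}\phi(v\text{ is connected to }\gh,\text{ but only through }D).
\]
The event in this sum occurs if both of the following hold:
\begin{itemize}
\item no open lattice path joins $Q'$ to the boundary of $Q$;
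\item $v$ is connected to $\gh$ within $Q'$.
\end{itemize}
This is because the only ghost bonds in $Q$ are at $Y'$. There is no field in $Q\setminus Q'$, so the first event has probability at least $c$ by the crossing estimate. Given it, the configuration in $Q'$ dominates the free measure with the field on $Y'$. Hence
\[
\psi'(0)\ge c\,\frac{\av{m_Ye^{Hm_{Y'}}}^{\rm free}_{Q'}}{\av{e^{Hm_{Y'}}}^{\rm free}_{Q'}}
\ge cH\av{m_Ym_{Y'}}^{\rm free}_{Q'}\ge cHR^{15/4}\ge cR^{15/8}.
\]
The second inequality uses Lemma~\ref{block} for the denominator and the first Griffiths inequality for the numerator. The third uses Eq.~\eqref{arm}.

By GHS, the Griffiths inequalities and Lemma~\ref{block},
\[
\psi''(u)\ge-\Var_{\mathbb G\setminus D}(m_{Y\setminus D})\ge-\av{m_Y^2}^+_Y\ge-CR^{15/4}.
\]
Choose $u=c'R^{-15/8}\le H$ with $c'$ small. Then $\psi(u)-\psi(0)\ge c$. There are at least $cd/R$ blocks, so Eq.~\eqref{psi} completes the proof.
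\end{proof}

\section{The specific heat and the free energy}\label{S6}

\subsection{Cancellation of the logarithms}

\begin{proposition}\label{Cprop}
For small $h$ and $|x|\le X$,
\begin{equation}\label{C1}
\mathcal C(T,h)=\frac{\kappa^2s}{4\pi}\ln\frac1\lambda+O(1).
\end{equation}
For small $h$ and every $T$ with $t\ge\lambda$,
\begin{equation}\label{C2}
\partial_T^2W=\frac{\mathcal C(T,h)-\mathcal C(T,0)}T\ge-C .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal V(T,H)=\sum_e\sum_fK_eK_f\Gamma_H(e,f)$, where $e$ runs over the two bonds of a unit cell. Let $\mathcal V_R$ be the part of this sum with $d\le R$.

The specific heat is the variance of $\mathcal H/T$ per site. It is the sum of $\mathcal V$, a bond--spin term, and $H^2\partial M/\partial H$. The last term is at most $HM\le H$ by GHS. The bond--spin term is nonnegative by the Griffiths inequalities, and at most $2\sqrt{\mathcal VH}$ by Cauchy--Schwarz. Thus
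\begin{equation}\label{CV}
\mathcal V\le\mathcal C\le\mathcal V+2\sqrt{\mathcal VH}+H .
\end{equation}

For $|x|\le X$, take $R=1/\lambda$, and let $T'$ be the temperature at which $\tau=\lambda$. Then
\[
\mathcal V(T,H)=\mathcal V_R(T,H)+O(1)=\mathcal V_R(T,0)+O(1)=\mathcal V_R(T',0)+O(1)=\mathcal V(T',0)+O(1).
\]
The four steps use, in order, Lemma~\ref{long}, Lemma~\ref{short}, the second bound in Eq.~\eqref{free}, and the first. In the middle two steps we used $\sum_{f:\,d\le R}d^{-2}(d/R)^c\le C$. Since $\mathcal V(T',0)=\mathcal C(T',0)$, Eqs.~\eqref{ons} and~\eqref{CV} give Eq.~\eqref{C1}.

If $t\ge\lambda$ and $T$ is near $T_c$, then $R=1/|\tau|$ is admissible. Since $\Gamma_H\ge0$, Lemma~\ref{short} and Eq.~\eqref{free} give
\[
\mathcal C(T,h)\ge\mathcal V_R(T,H)\ge\mathcal V_R(T,0)-C\ge\mathcal C(T,0)-C .
\]
Away from $T_c$, Eq.~\eqref{C2} holds because $\mathcal C(T,h)\ge0$ and $\mathcal C(T,0)/T$ is bounded.
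\end{proof}

\subsection{Scaling of the free energy}

Convergence of zero-field spin correlations in the massive limit goes back to Palmer and Tracy~\cite{PT}, and its independence of the lattice is studied in~\cite{CIM}. We need a version that holds on both sides of $T_c$ with the anisotropy explicit, so we derive it from Eq.~\eqref{ff}.

\begin{proposition}\label{Wprop}
For each $x\ne0$, the ratio $W/(sT_c\lambda^2)$ has a finite limit $\Phi(x)$ as $h\downarrow0$. The limit does not depend on $J_x,J_y$.
\end{proposition}

\begin{proof}
Draw the lattice with spacings $a_x\lambda$ and $a_y\lambda$. Fix a large $L$. Let $\Lambda$ be the set of sites in a square of side $L$, placed on an infinite zero-field cylinder of circumference $2L$. Thus $N=2L/(a_x\lambda)$. In Steps 1--3 the constants may depend on $x$ and $L$.

\emph{Step 1: matrix elements.} Put $p_j=\pi j/(2L)$. By Eq.~\eqref{smallgamma}, for fixed $j$ we have $\gamma_j/(a_y\lambda)\to\omega_j$, where $\omega_0=-x$ and $\omega_j=\sqrt{x^2+p_j^2}$ otherwise.

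Let $\Delta$ be the discrete Laplacian on $\mathbb Z/2N\mathbb Z$. Summation by parts gives $\sum_k(-1)^kF_k=\frac1{16}\sum_k(-1)^k\Delta^2F_k$. Equation~\eqref{disp} gives $|\gamma_j+\gamma_k|\asymp\lambda(1+|j|+|k|)$, and $|\partial_\theta^n\gamma|\le C_n|\theta|^{1-n}$ for $0<|\theta|\le\pi$. Therefore
\[
|\Delta^2\gamma_k|\le\frac{C\lambda}{(1+|k|)^3},\qquad|\Delta_k^2f_{jk}|\le\frac C{(1+|k|)^4},\qquad|\Delta_j^2\Delta_k^2f_{jk}|\le\frac C{(1+|j|)^4(1+|k|)^4}.
\]
Additive constants drop out of these differences, and $f_{jk}-\ln(a_y\lambda/2)\to\ln|\omega_j+\omega_k|$. By dominated convergence, $E_0/(a_y\lambda)$, $\nu_j$ and $\lambda^{-1/8}\xi$ have limits that depend only on $x$, $L$ and $j$.

The other factors in Eq.~\eqref{ff} behave as
\[
N\sinh\gamma_j\to\frac{a_y}{a_x}\,2L\omega_j,\qquad\rho_{jk}\to\frac{a_x}{a_y}\,\frac{p_j-p_k}{\omega_j+\omega_k},\qquad\frac{S_x}{S_y}\to\Bigl(\frac{a_y}{a_x}\Bigr)^2 .
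\]
The total power of $a_y/a_x$ is
\[
\frac{(n-n')^2}2-\frac{n+n'}2-\binom n2-\binom{n'}2+nn'=0 .
\]
Hence each $\lambda^{-1/8}\av{\mathbf j|\sigma_l|\mathbf k}$ converges when the rescaled position $a_x\lambda l$ does, and the limit is independent of the couplings.

\emph{Step 2: correlations.} Take $n$ spins whose rescaled positions converge to points at distinct heights. Their correlation is the vacuum expectation of an alternating product of spin operators and powers of $V$.

Let $q=\epsilon/\lambda$, with $\epsilon$ small compared with $L$ and with the height differences. The kernel of $V^q\sigma_lV^q$ equals the positive kernel of $V^{2q}$ times the mean of the central spin given the two end rows. By Eq.~\eqref{arm}, this mean is at most $C_\epsilon\lambda^{1/8}$ in absolute value. So the operator norm of $V^q\sigma_lV^q$ is at most $C_\epsilon\lambda^{1/8}$.

Attach such factors $V^q$ to every spin. A power of $V$ of order $1/\lambda$ remains in each gap. Restrict it to the states whose labels all have absolute value at most $k_0$. The omitted eigenvalues of $V$ are at most $e^{-c\lambda k_0+C\lambda}$. The error in $\lambda^{-n/8}\av{\sigma_{v_1}\cdots\sigma_{v_n}}$ is therefore at most $C'e^{-c'k_0}$, with constants that depend on the points but not on $\lambda$.

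What remains is a finite sum, which converges by Step 1. Letting $k_0\to\infty$, we find that the rescaled correlation converges to a limit independent of the couplings.

\emph{Step 3: exponential moments.} Equation~\eqref{arm} gives $\av{\sigma_v\sigma_w}_{\rm cyl}\le C(1+|v-w|)^{-1/4}$ in $\Lambda$. The pairing bound of~\cite{Newman} then supplies an integrable majorant for all rescaled correlations. Moreover, $H\lambda^{1/8}\sim2a_xa_y\lambda^2$, which is twice the area per site.

So every moment of $Hm_\Lambda$ converges to a limit independent of the couplings. The odd moments vanish, and the $2n$th is at most $(2n-1)!!\,C^n$. Summing the exponential series gives
\[
\ln\av{e^{Hm_\Lambda}}_{\rm cyl}\to F_L(x),
\]
where $F_L$ is independent of the couplings.

\emph{Step 4: infinite volume.} Now the constants do not depend on $L$. Let $\Lambda^+$ be the neighborhood of $\Lambda$ of width $1/\lambda$ lattice steps. For large $L$ it fits on the cylinder.

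Tile a large box $\Omega$ with translates of $\Lambda^+$ separated by single lattice lines. We have $W/T=\lim|\Omega|^{-1}\ln\av{e^{Hm_\Omega}}_\Omega$. By Eq.~\eqref{remove}, deleting the field outside the copies of $\Lambda$ changes the logarithm by $O(L)$ per tile. Given the spins on the lines, the tiles are independent. By Lemma~\ref{mix}, each contributes $\ln\av{e^{Hm_\Lambda}}_{\rm cyl}+O(L)$.

A tile has $2L^2(s\lambda^2)^{-1}(1+O(1/L))$ sites, and $|F_L|\le CL^2$ by Eq.~\eqref{remove}. Hence
\[
\limsup_{h\downarrow0}\left|\frac{W}{sT_c\lambda^2}-\frac{F_L(x)}{2L^2}\right|\le\frac CL .
\]
It follows that $F_L(x)/(2L^2)$ converges as $L\to\infty$, and that its limit $\Phi(x)$ has the required properties.
\end{proof}

\section{Magnetocaloric effect}\label{S7}

\subsection{The universal curve}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (b) is Eq.~\eqref{C1}, since $\ln(1/\lambda)=\frac8{15}\ln(1/h)+O(1)$.

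\emph{Bounded $x$.} Regard $\Phi_h(x)=W/(sT_c\lambda^2)$ as a function of $x$ at fixed $h$. Its derivative is $\Phi_h'=\Delta S_M/(\kappa s\lambda)$, which is continuous also at $x=0$. For $0<|x|\le X$, Eqs.~\eqref{ons} and~\eqref{C1} give
\begin{equation}\label{second}
\Phi_h''(x)=\frac{T_c}{T}\,\frac{\mathcal C(T,h)-\mathcal C(T,0)}{\kappa^2s}=\frac{\ln|x|}{4\pi}+O(1),
\end{equation}
uniformly in small $h$. The terms in $\ln\lambda$ have canceled.

The right side is integrable, so the functions $\Phi_h'$ are equicontinuous on compact intervals. They are also uniformly bounded there, by the mean value theorem and the convergence of $\Phi_h(1)$ and $\Phi_h(2)$. By the Arzel\`a--Ascoli theorem and Proposition~\ref{Wprop}, $\Phi$ extends to a continuously differentiable function on $\mathbb R$. Both $\Phi_h\to\Phi$ and $\Phi'_h\to\Phi'$ hold locally uniformly. This proves Eq.~\eqref{law} for bounded $x$, and the first formula in Eq.~\eqref{eos}.

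Along any sequence on which the scaling variable tends to $x$, the convex functions $u\mapsto W(T,uh)/(sT_c\lambda^2)$ converge to $u^{16/15}\Phi(xu^{-8/15})$. This limit is differentiable, so the derivatives at $u=1$ converge. This is the second formula in Eq.~\eqref{eos}.

\emph{All temperatures.} The GHS inequality gives
\begin{equation}\label{sandwich}
M_0\le M\le M_0+h\chi,\qquad hM_0\le W\le hM_0+\tfrac12h^2\chi .
\end{equation}
Suppose that $t\ge C_1\lambda$ with $C_1$ large, and put $u=ht^{-7/8}$. Then $u\le t/2$. If $T>2u$, Eq.~\eqref{C2} applies on $[T-u,T]$. Together with Eqs.~\eqref{classical} and~\eqref{sandwich}, it gives
\[
-\partial_TW(T)\le\frac{W(T-u)-W(T)}u+Cu\le Cht^{-7/8}+\frac{Ch^2t^{-7/4}}u+Cu\le Cu .
\]
If $T\le2u$, then $-\Delta S_M\le S(T,0)\le CT\le Cu$. In both cases,
\[
0\le-\Delta S_M/\lambda\le C\bigl(|x|^{-7/8}+\lambda^{7/8}\bigr).
\]
Hence $0\le G(x)\le C|x|^{-7/8}$ for large $|x|$, and the convergence in Eq.~\eqref{law} is uniform over all $T$. This proves (a).

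\emph{Shape of the curve.} Integrating Eq.~\eqref{second} from $0$ to $x$ and letting $h\to0$ gives the first line of Eq.~\eqref{shape}. Thus $G(x)<G(0)$ for small negative $x$. Since $G\ge0$, we get $G(0)>0$.

Let $x_-=\max(-x,0)$. By Eqs.~\eqref{classical}, \eqref{eos} and~\eqref{sandwich}, both $\Phi$ and $\frac{16}{15}\Phi+\frac8{15}xG$ equal $(2x_-)^{1/8}+O(|x|^{-7/4})$. Therefore
\[
xG(x)=-\tfrac18(2x_-)^{1/8}+O(|x|^{-7/4}),
\]
which gives the other two lines of Eq.~\eqref{shape}.

Finally, fix $x\neq0$. By the Lee--Yang theorem, $W(T,uh)/(sT_c\lambda^2)$ is holomorphic for $\operatorname{Re}u>0$. Its real part is at most its value at $\operatorname{Re}u$. The exponentials of these functions are thus locally bounded and zero-free, and they converge for real $u$. The theorems of Vitali and Hurwitz show that $u^{16/15}\Phi(xu^{-8/15})$ is real analytic in $u>0$. Hence $\Phi$ and $G$ are real analytic away from zero.
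\end{proof}

\subsection{Peak, cooling power and anisotropy}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) The peak height follows from Eq.~\eqref{law}. On each half-line $G$ is analytic and nonconstant, so the set $\{G=G_*/2\}$ has length zero. Uniform convergence then shows that the width of the peak is $(T_c\lambda/\kappa)(w_*+o(1))$. Multiplying the height by the width gives the RCP.

(b) By Eq.~\eqref{shape}, $G(x)>G(0)$ for small positive $x$, and $G$ vanishes at infinity. Its maximizers therefore form a compact set that does not contain zero. By Eq.~\eqref{law}, every limit point of the rescaled peak position lies in this set.

(c) The definition of $\Delta T_{\rm ad}$ reads
\[
\int_T^{T+\Delta T_{\rm ad}}\frac{\mathcal C(T',h)}{T'}\,dT'=-\Delta S_M=\kappa s\lambda\,[G(x)+o(1)].
\]
By Eq.~\eqref{C1}, the integral over an interval of length $\lambda$ exceeds the right side when $h$ is small. So $\Delta T_{\rm ad}\le\lambda$, and Eq.~\eqref{C1} applies on the whole range of integration. This gives
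\[
\Delta T_{\rm ad}=\frac{4\pi T_c\lambda}{\kappa\ln(1/\lambda)}\,[G(x)+o(1)],
\]
which is the stated formula.

(d) Put $u=a_y^2$ and $F(u)=u^{-1/2}\operatorname{artanh}\sqrt u=\sum_{n\ge0}u^n/(2n+1)$. Then
\[
\kappa=F(u)+F(1-u),\qquad s=2\sqrt{u(1-u)},
\]
and isotropy corresponds to $u=\frac12$. By symmetry we may assume $u<\frac12$. From $2uF'(u)=(1-u)^{-1}-F(u)$ we obtain
\[
2u(1-u)\,\kappa\,\frac{d}{du}\ln(\kappa s^{7/15})=(1-2u)\Bigl[\tfrac7{15}\kappa-F(u)\Bigr]+u\,[F(1-u)-F(u)].
\]
The power series of $F$ gives three bounds:
\[
F(1-u)-F(u)\ge\tfrac13(1-2u),\qquad F(u)-\tfrac u3\le F(\tfrac12)-\tfrac16,\qquad\kappa\ge2F(\tfrac12).
\]
The derivative expression is therefore at least $(1-2u)[\frac16-\frac1{15}F(\frac12)]$. This is positive, since $F(\frac12)=\sqrt2\ln(1+\sqrt2)<1.25$.

Thus $\kappa s^{7/15}$ has its unique maximum at isotropy. So does $s$, and hence so does $\kappa s^{8/15}$. The three claims now follow from (a) and (c).
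\end{proof}

\section{Conclusion}\label{S8}

We have proved that the weak-field entropy change of the anisotropic Ising model follows a single curve, for every ratio $J_y/J_x$ and uniformly over all temperatures. The couplings enter only through $T_c$ and the constants $s$ and $\kappa$ of Eq.~\eqref{consts}. The central step is that a field cuts off Onsager's logarithm at the length $h^{-8/15}$ and changes the specific heat from shorter distances only by a bounded amount. The same logarithm gives the curve an infinite slope at $T_c$, moves the peak away from $T_c$, and reduces the adiabatic temperature change by a factor $\ln(1/h)$. At a given $T_c$, anisotropy lowers the entropy peak and raises the cooling power.

Some questions remain open. We have not found $G_*$ or $w_*$ in closed form. We have shown that $G$ exceeds $G(0)$ just above $T_c$, but not that its global maximum lies on that side. Equation~\eqref{law} also comes without a rate of convergence, so its accuracy at the fields simulated in~\cite{IS} is not quantified.

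\end{document}
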